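\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\hv}{\widehat v}
\newcommand{\hV}{\widehat V}
\newcommand{\LL}{\mathsf L}
\newcommand{\ts}{\mathsf t}
\newcommand{\us}{\mathsf u}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\C}{\mathscr C}

\title{Global existence and modified scattering for the Vlasov--Maxwell system with a small charge density and subcritical decay}
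\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional relativistic Vlasov--Maxwell system has a global dispersive classical solution if the initial charge density is small and the data satisfy $f_0=O(\langle x\rangle^{-N_x}\langle v\rangle^{-N_v})$ and $(E_0,B_0)=O(\langle x\rangle^{-1-\delta})$, with $N_x>2$, $N_v>3$ and $\delta>0$. This is the whole range in which the density is finite and the decay is subcritical for the scaling of the equations. The field and the distribution function may both be pointwise large, the charge and the energy may be infinite, and the smallness threshold is polynomial in the size of the data.

We then describe the large time behavior. The electromagnetic field approaches a vacuum solution, at the sharp rate $t^{-2}$ if $N_x>3$ and $N_v>4$. For $N_x>3$, the distribution function converges along logarithmic corrections of the trajectories of the free field. No asymptotic expansion of the initial field is required. The proof compares pairs of characteristics in norms adapted to their rest frame and uses no decay estimate on the derivatives of the nonlinear field.
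\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma of particles with unit mass and unit charge obeys the relativistic Vlasov--Maxwell system
\begin{align}
&\partial_tf+\hv\cdot\nabla_xf+(E+\hv\times B)\cdot\nabla_vf=0,\label{V}\\
&\nabla_x\cdot E=\rho,\qquad \partial_tE=\nabla_x\times B-j,\qquad \nabla_x\cdot B=0,\qquad \partial_tB=-\nabla_x\times E.\label{M}
\end{align}
Here
\begin{itemize}
\item $f(t,x,v)\ge0$ is the distribution function, defined on $\R_+\times\R^3\times\R^3$,
\item $v^0=\langle v\rangle=\sqrt{1+|v|^2}$ is the energy and $\hv=v/v^0$ the velocity,
\item $\rho=\int f\dr v$ and $j=\int\hv f\dr v$ are the charge and current densities,
\item $F=(E,B)$ is the electromagnetic field.
\end{itemize}
Initial data $(f_0,F_0)$ are always assumed to satisfy $\nabla\cdot E_0=\rho_0$ and $\nabla\cdot B_0=0$.

Local classical solutions go back to \cite{Wo} and global weak solutions to \cite{DL}. Classical solutions persist while the momentum support stays bounded \cite{GS86,KS,BGP}. The recent preprint \cite{OAI} obtains global regularity for large smooth data with compactly supported $f_0$ and finite energy. Its theorem concerns finite time intervals and gives no decay. We ask here for which data the solution exists globally \emph{and disperses}.

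\subsection{Solutions close to vacuum}
Glassey and Strauss \cite{GS87} treated small compactly supported data, and Schaeffer \cite{Sc} allowed unbounded momenta. Bigorgne \cite{B20} and Wang \cite{Wa} removed all support conditions. In \cite{B20}, mere integrability in $v$ suffices, but the field must be small, and $14$ derivatives and $25$ spatial moments of $f_0$ are used.

Two results allow a field of arbitrary size $\Lambda$, decaying like $\langle x\rangle^{-2}$. Wei and Yang \cite{WY} assume $f_0\le\epsilon(1+|x|+|v|)^{-q}$ with $q>9$. Bigorgne \cite{B25} assumes that $f_0$ and three of its derivatives are bounded by $\epsilon\langle x\rangle^{-N_x}\langle v\rangle^{-N_v}$, with extra weights on the derivatives, where $N_x>7$, $N_v\ge15$ and $\epsilon\le\epsilon_0e^{-D\Lambda}$. He points out that his method does not reach the natural threshold $N_v=3$. Systems without null structure are studied in \cite{Bwave} under stretched exponential decay in $v$.

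\subsection{Modified scattering}
The Coulomb force is long range, so $f$ is only expected to converge along corrected trajectories, as in Dollard's theory \cite{Do}. For the Vlasov--Poisson system, see \cite{IPWW}. For \eqref{V}--\eqref{M} this was proved in \cite{B25}, under the further assumption that $F_0$ is a Coulomb field up to $O(|x|^{-2-\delta'})$. It is also shown there that $F$ approaches a vacuum field like $t^{-1-q}$ for all $q<1$. Compactly supported data are treated in \cite{PB,Br,MPB}, and a scattering map is constructed in \cite{Bmap}.

\subsection{The main result}
The system is invariant under $(f,F)\mapsto(\lambda^2f(\lambda t,\lambda x,v),\lambda F(\lambda t,\lambda x))$. The critical rates are therefore $|x|^{-2}$ for $f_0$ and $|x|^{-1}$ for $F_0$. We treat all faster power rates. The full statements are Theorems \ref{ThA} and \ref{ThB}.

\begin{Th}\label{Th0}
Let $\delta>0$, $N_x>2$, $N_v>3$ and $\Lambda\ge1$. Consider data such that
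\[
f_0\le\Lambda\langle x\rangle^{-N_x}\langle v\rangle^{-N_v},\qquad |\nabla^kF_0|\le\Lambda\langle x\rangle^{-1-\delta-k}\quad(k\le2),
\]
and such that $\nabla f_0$ obeys the qualitative bound \eqref{H3}. There are $c,p>0$, depending only on the exponents, such that if $\|\rho_0\|_{L^\infty}\le c\Lambda^{-p}$ the solution is global and the momentum of every particle converges. Moreover,
\begin{enumerate}
\item there is a vacuum field $F^{\mathrm{out}}$ with $|F-F^{\mathrm{out}}|\le C(1+t+|x|)^{-1-q}$ for all $0\le q\le1$ such that $q<N_x-2$ and $q<N_v-3$;
\item if $N_x>3$, the field generated by the plasma has a self-similar profile, and $f$ satisfies modified scattering in $L^1\cap L^\infty$.
\end{enumerate}
\end{Th}

\begin{Rq}
For data bounded by $\epsilon(1+|x|+|v|)^{-q}$, the condition $q>9$ of \cite{WY} becomes $q>5$ for global existence, $q>6$ for modified scattering and $q>8$ for the bound $\rho\lesssim t^{-3}$. Since $\nabla\rho_0=O(\Lambda)$, we have $\|\rho_0\|_{L^\infty}^4\lesssim\Lambda^3\|f_0\|_{L^1}$. Hence it is enough that the \emph{total charge} be small.
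\end{Rq}

\begin{Rq}
Section \ref{Sec8} shows in which sense the conditions $\delta>0$, $N_x>2$, $N_v>3$ and the rate $t^{-2}$ are optimal. Some questions are not answered here. We do not remove the smallness of $\rho_0$, and we identify no scattering state for $f$ when $2<N_x\le3$. For the smoother data of \cite{B25}, that paper also gives estimates on derivatives, higher regularity of the scattering states, and explicit rates that are uniform in phase space. We do not recover these.
\end{Rq}

\subsection{Structure of the paper}
Section \ref{Sec2} contains the notations, the detailed theorems and the main ideas. Section \ref{Sec3} sets up an iteration. We prove dispersion for $f$ in Section \ref{Sec4}, and estimate the field and construct the solution in Section \ref{Sec5}. Sections \ref{Sec6} and \ref{Sec7} deal with scattering for $f$ and for $F$, and Section \ref{Sec8} with optimality.

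\section{Preliminaries and detailed statement of the results}\label{Sec2}

\subsection{Basic notations}
We set
\[
u=t-|x|,\qquad\tau_+=1+t+|x|,\qquad\tau_-=1+|u|,\qquad K=E+\hv\times B,\qquad G=tE+x\times B.
\]
The null structure of the force will enter through the identity
\begin{equation}\label{null}
tK=G-(x-t\hv)\times B.
\end{equation}
A \emph{slab} is a set $[0,T]\times\R^3$. An \emph{interior cone} is a set $\{|x|\le ct,\ t\ge1\}$ with $c<1$. A field is \emph{regular} if it is $C^1$ and is bounded, with its first derivatives, on every slab. The characteristics solve $\dot X=\hV$, $\dot V=K(s,X,V)$, and their flow preserves Lebesgue measure. We write $Y=X-s\hV$ and
\[
D(v)=\nabla_v\hv=\frac{I-\hv\otimes\hv}{v^0},\qquad\text{so that}\qquad\dot Y=-sD(V)K.
\]

On the backward light cone of $(t,x)$ we use $r=|x-y|$, $n=(x-y)/r$, $s=t-r$ and
\[
\kappa=1-n\cdot\hv=\tfrac12\big(|n-\hv|^2+|v^0|^{-2}\big).
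\]
With $\nabla_n$ the gradient on $\Sp$, direct computations give
\begin{equation}\label{kap}
\begin{gathered}
\frac1{v^0}+|n-\hv|+|\nabla_n\kappa|+v^0|\nabla_v\kappa|+r|\hv\cdot\nabla_yn|\lesssim\sqrt\kappa,\\
\int_{\Sp}\frac{\dr n}{\kappa}\lesssim\log(2v^0),\qquad\int_{\Sp}\frac{\dr n}{\kappa^2}=4\pi|v^0|^2.
\end{gathered}
\end{equation}

\subsection{The data and the incoming free field}
Fix $0<\delta\le1$, $N_x>2+\delta$ and $N_v>3$. This covers Theorem \ref{Th0}, since $\delta$ can be decreased. Let $\Lambda\ge1$, $F_0\in C^2$ and $f_0\in C^1$, and assume
\begin{gather}
|\nabla^kF_0|\le\Lambda\langle x\rangle^{-1-\delta-k},\qquad k=0,1,2,\tag{H1}\label{H1}\\
0\le f_0\le\Lambda\langle x\rangle^{-N_x}\langle v\rangle^{-N_v},\tag{H2}\label{H2}\\
\sup_{x,v}\ \langle v\rangle^N\big(|\nabla_xf_0|+\langle v\rangle|\nabla_vf_0|\big)<\infty\quad\text{for some }N\in(3,N_v].\tag{H3}\label{H3}
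\end{gather}
Neither the smallness threshold nor the decay estimates will depend on \eqref{H3}. Unless stated otherwise, constants depend only on $(\delta,N_x,N_v)$. We put
\[
\epsilon=\|\rho_0\|_{L^\infty},\qquad\mu=\min\Big(\frac\delta2,\frac{N_v-3}4\Big)\le\frac12.
\]
Let $E^c=\frac1{4\pi}\int\rho_0(y)\,nr^{-2}\dr y$ be the Coulomb field of $\rho_0$. Let $F^\inc$ be the vacuum Maxwell field with data $(E_0-E^c,B_0)$.

\begin{Lem}\label{free}
The field $F^\inc$ is regular and
\[
|F^\inc|\lesssim\frac{\Lambda}{\tau_+\tau_-^\delta},\qquad|G^\inc|\lesssim\frac\Lambda{\tau_+^\mu},\qquad|\nabla_xG^\inc|+\tau_-|\nabla_xB^\inc|\lesssim\frac\Lambda{\tau_+\tau_-^\mu}.
\]
\end{Lem}

\begin{proof}
Let $\mathbb M_t$ denote the mean over the sphere $\{r=t\}$. On that sphere $\langle y\rangle\gtrsim\tau_-$, and polar coordinates give
\begin{equation}\label{mean}
\mathbb M_t\langle y\rangle^{-\alpha}\lesssim\tau_+^{-\alpha}\quad(0\le\alpha<2),\qquad\mathbb M_t\langle y\rangle^{-\alpha}\lesssim\tau_+^{-2}\tau_-^{2-\alpha}\quad(\alpha>2).
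\end{equation}
By Kirchhoff's formula, the free wave with data $(\varphi_0,\varphi_1)$ is $\mathbb M_t(\varphi_0+(y-x)\cdot\nabla\varphi_0+t\varphi_1)$. Let $E^{\hom}$ and $B^{\hom}$ be the free waves with data $(E_0,\nabla\times B_0)$ and $(B_0,-\nabla\times E_0)$. Then
\[
|F^{\hom}|+\tau_-|\nabla_{t,x}F^{\hom}|\lesssim\Lambda\tau_+^{-1}\tau_-^{-\delta}.
\]
The free wave with data $(|x|^{-1},0)$ is $|x|^{-1}\mathbf 1_{|x|>t}$. Hence $B^\inc=B^{\hom}$ and
\begin{equation}\label{Ein}
E^\inc=E^{\hom}-\frac1{4\pi}\int_{r>t}\frac{n\rho_0}{r^2}\dr y+t\,\mathbb M_t(n\rho_0).
\end{equation}
We have $\rho_0\lesssim\Lambda\langle x\rangle^{-N_x}$ and $|\nabla\rho_0|\lesssim\Lambda\langle x\rangle^{-3-\delta}$, so the last two terms are regular. The last one is bounded by \eqref{mean}. The other one is $O(\Lambda\tau_+^{-1-\delta})$: for large $\tau_+$, use $r\gtrsim\tau_+$ where $|y|\le\tau_+/8$, and integrate along the rays issued from $x$ elsewhere.

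Finally, $(\partial_t^2-\Delta)G^\inc=2(\partial_tE^\inc-\nabla\times B^\inc)=0$, and the data of $G^\inc$ are $(x\times B_0,\ E_0-E^c-x\times(\nabla\times E_0))$. The bounds on $\rho_0$ give $|\nabla^kE^c|\lesssim\Lambda\langle x\rangle^{-1-\mu-k}$ for $k\le1$. Kirchhoff's formula concludes the proof.
\end{proof}

\subsection{Complete version of the main result}

\begin{Th}\label{ThA}
There are $c,p>0$, depending only on $(\delta,N_x,N_v)$, with the following property. If \eqref{H1}--\eqref{H3} hold and $\|\rho_0\|_{L^\infty}\le c\Lambda^{-p}$, then \eqref{V}--\eqref{M} has a global $C^1$ solution. It is unique among $C^1$ solutions whose field is bounded on slabs. Moreover,
\begin{enumerate}
\item $|F-F^\inc|\le\tau_+^{-1}\tau_-^{-\delta}$, so that $|F|\lesssim\Lambda\tau_+^{-1}\tau_-^{-\delta}$;
\item $\rho\le C_\beta\Lambda^p\tau_+^{-2-\beta}$ for all $\beta\in[0,1]$ with $\beta<N_x-2$ and $2\beta<N_v-3$;
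\item along every characteristic, $V(t)$ has a limit $V_\infty$;
\item there is a continuous distributional solution $F^{\mathrm{out}}$ of the vacuum Maxwell equations such that $|F-F^{\mathrm{out}}|\le C_q\Lambda^p\tau_+^{-1-q}$ for all $q\in[0,1]$ with $q<N_x-2$ and $q<N_v-3$.
\end{enumerate}
\end{Th}

To state the scattering result, we introduce the field $\mathbf F=(\mathbf E,\mathbf B)$ of a unit charge with constant momentum $v$, at position $\xi$ relative to the charge:
\[
\mathbf E(\xi,v)=\frac{v^0\,\xi}{4\pi\big(|\xi|^2+(v\cdot\xi)^2\big)^{3/2}},\qquad\mathbf B(\xi,v)=\hv\times\mathbf E(\xi,v).
\]

\begin{Th}\label{ThB}
Assume in addition that $N_x>3$. There is $\nu>0$ such that the following holds.
\begin{enumerate}
\item The spatial average $\int f(t,x,\cdot)\dr x$ converges weakly, as a measure, to some $Q_\infty\in L^1(\R^3)$. The field
\[
F^\infty(\zeta)=\int_{\R^3}\mathbf F(\zeta-\hv,v)\,Q_\infty(v)\dr v
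\]
is locally H\"older continuous on $\{|\zeta|<1\}$. We have $|F-F^\inc|\lesssim\Lambda^p\tau_+^{-1}\tau_-^{-1}$ and
\begin{equation}\label{profile}
\big|F-F^\inc-t^{-2}F^\infty(x/t)\big|\lesssim\Lambda^p\,t^{-1}u^{-1-\nu}\qquad\text{for }u\ge1.
\end{equation}
\item Let $\C(v)=D(v)\big(E^\infty(\hv)+\hv\times B^\infty(\hv)\big)$. Let $(X^\rf,V^\rf)(t,x,v)$ be the characteristic of $F^\rf=F^\inc$ issued from $(x,v)$ at time $0$. There is a continuous function $f_\infty$ such that
\[
f\big(t,\,X^\rf-\log(t)\,\C(V^\rf),\,V^\rf\big)\longrightarrow f_\infty\qquad\text{in }L^1\cap L^\infty(\R^6)\text{ as }t\to\infty.
\]
On compact sets the error is $O(t^{-\nu})$.
\item If $F^\inc=O(t^{-2-\delta'})$ in every interior cone, for some $\delta'>0$, one may take $F^\rf=0$ instead. That is, $f(t,x+t\hv-\log(t)\C(v),v)$ converges in the same sense, with $\nu$ depending also on $\delta'$.
\end{enumerate}
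\end{Th}

By Kirchhoff's formula, the last point applies if $|\nabla^kF^\inc(0,x)|\lesssim\langle x\rangle^{-2-\delta'-k}$ for $k\le1$. This covers the setting of \cite{B25}, and the correction is then the one found there.

\subsection{Key ingredients of the proof}
As in \cite{WY}, we split $f_0$ dyadically and prove dispersion by comparing two characteristics that end at the same point. The fields are represented as in \cite{GS86}. Three further points allow us to reach the optimal exponents.
\begin{itemize}
\item We localize separately in $|x|\sim R$ and $v^0\sim\Gamma$, and then in angular sectors of aperture $1/\Gamma$. Each sector is studied in anisotropic norms that mimic its rest frame. Each piece then disperses like a free solution, up to powers of $\log(R\Gamma)$.
\item The self-consistent force is not known to be Lipschitz with good decay. We write it as a total derivative along the \emph{test} particle plus a log-Lipschitz term. The identity behind this is the division lemma of \cite{BGP}, which is a form of the non-resonance used in \cite{GS86,KS}. Time integration of the retarded force is also central in \cite{OAI}. What is needed here is a bound that is uniform in the energy of the test particle and decays in time.
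\item The usual logarithmic estimate on $\nabla F$ costs one more power of $v$ than we have. We apply it only to the difference between $f$ and the free solution, which gains that power.
\end{itemize}

\section{Strategy of the proof and the induction assumptions}\label{Sec3}

\subsection{Representation of the field}
Given a regular field $F$, let $f$ solve \eqref{V} with data $f_0$. Let $\Phi(F)$ solve \eqref{M} with the sources of $f$ and data $F_0$. We seek a fixed point of $\Phi$.

Write $\Phi(F)=F^\inc+F^\ret$. Extend $f$ to negative times by $\rho_0(x)\delta_{v=0}$. Then $E^\ret=-\nabla\phi-\partial_t\psi$ and $B^\ret=\nabla\times\psi$, where
\begin{equation}\label{pot}
(\phi,\psi)=\frac1{4\pi}\int_{\R^3}(\rho,j)(t-r,y)\frac{\dr y}r.
\end{equation}
We use the decomposition of \cite[Theorem 3]{GS86}, also stated in \cite[Section 4]{WY}. In view of \eqref{Ein}, and with $e=(n-\hv)/\kappa$, it reads $F^\ret=F^C+F^D+F^T+F^S$, where
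\begin{equation}\label{GS}
\begin{aligned}
4\pi E^C&=\int_{r>t}\frac{n\rho_0}{r^2}\dr y,&4\pi E^D&=\frac1t\int_{r=t}\int(e-n)f_0\dr v\dr S_y,\\
4\pi E^T&=\int_{r\le t}\int\frac{e}{|v^0|^2\kappa}\,f\,\frac{\dr v\dr y}{r^2},\qquad&4\pi E^S&=\int_{r\le t}\int(K\cdot\nabla_v)e\;f\,\frac{\dr v\dr y}r.
\end{aligned}
\end{equation}
Here $f$ and $K$ are evaluated at $(t-r,y,v)$. The magnetic terms are obtained by applying $n\times$ to the kernels. The formula is linear in $f$, so it extends from compact supports to our data by a partition of unity.

We record three facts. First, compare the derivatives of $n-\hv$ and $\kappa$ with the majorants $\sqrt\kappa$ and $\kappa$. By \eqref{kap}, each $v$-derivative costs $(v^0\sqrt\kappa)^{-1}\lesssim1$ and an $n$-derivative costs $\kappa^{-1/2}$. Thus $|e|\lesssim\kappa^{-1/2}$, and the kernels $k=e/(|v^0|^2\kappa)$ and $k=\nabla_ve$ satisfy
\begin{equation}\label{ker}
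|k|+|\nabla_vk|+\sqrt\kappa\,|\nabla_nk|\lesssim(v^0\kappa)^{-1}.
\end{equation}
Second, $n\cdot e=1$, so the kernels of $E^D$ and $E^S$ are orthogonal to $n$. For such a kernel $k$,
\begin{equation}\label{Gker}
tk+x\times(n\times k)=sk+y\times(n\times k).
\end{equation}
Third, a characteristic with $|X(0)-x|\le t$ meets the backward cone exactly once. By the divergence theorem (see also \cite[Lemma 9.2]{La}),
\begin{equation}\label{flux}
\int_{r\le t}\int\varphi\,\kappa f\dr v\dr y=\int_{|X(0)-x|\le t}\varphi\,f_0(z)\dr z,
\end{equation}
where on the right $\varphi$ is evaluated at the crossing point of the characteristic issued from $z\in\R^6$.

We also need the integration by parts that underlies \eqref{GS}. Put $[g](y)=g(t-r,y)$. For $|w|<1$ and $\xi\in\R^3$, the chain rule gives
\begin{equation}\label{div}
[\xi\cdot\nabla_xg]=\xi\cdot\nabla_y[g]+\frac{n\cdot\xi}{1-n\cdot w}\Big(w\cdot\nabla_y[g]-[(\partial_t+w\cdot\nabla_x)g]\Big).
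\end{equation}
Suppose that $(\partial_t+\hv\cdot\nabla_x)g=-\nabla_v\cdot(Kg)+\mathfrak s$. Let $W(y,v)$ be a kernel vanishing near $r=0$, and set $W'=(n\cdot\xi)W/\kappa$. Taking $w=\hv$, we get
\begin{multline}\label{IBP}
\int_{r\le t}\int W\,\xi\cdot\nabla_xg=-\int_{r\le t}\int\big(\xi\cdot\nabla_yW+\hv\cdot\nabla_yW'+K\cdot\nabla_vW'\big)g\\
-\int_{r\le t}\int W'\mathfrak s-\int_{r=t}\int W'g|_{t=0}.
\end{multline}
For unbounded momenta, insert a cutoff $v^0\le\lambda$ in $W$ and let $\lambda\to\infty$. Throughout, $\chi$ is a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\subsection{Admissible fields}
For $s\ge0$, define
\[
\mathcal S[f](s;t,x)=\int_{\Sp}\int f\big(s,x-(t-s)n,v\big)\frac{\dr v\dr n}{\kappa}.
\]
Note that $\rho(t,x)\le\mathcal S[f](t;t,x)$. By Lemma \ref{free}, we may fix $C_0$ such that $|F^\inc|\le(C_0\Lambda-1)\tau_+^{-1}\tau_-^{-\delta}$. Let $A\ge1$ be a constant to be chosen.

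\begin{Def}
A regular field $F$ is \emph{admissible} if $F=0$, or if $F=\Phi(\bar F)=F^\inc+F^\ret$, where $\bar F$ is regular, $|\bar F|\le C_0\Lambda\tau_+^{-1}$, and the following bounds hold. With $\bar f$ and $\bar K$ the distribution and the force associated with $\bar F$,
\begin{gather}
\tau_+\tau_-^\delta|F^\ret|+\tau_+^\mu|G^\ret|\le A^{-2/\mu},\tag{BA1}\label{BA1}\\
\sup_{3t/4\le s\le t}\mathcal S[\bar f](s;t,x)\le\frac A{\tau_+^{2+\mu}},\qquad\int_{r\le t}\int\frac{1+r|\bar K|}{\kappa r^2}\,\bar f\dr v\dr y\le\frac A{\tau_+\tau_-^\mu}.\tag{BA2}\label{BA2}
\end{gather}
\end{Def}

An admissible field satisfies $|F|\le C_0\Lambda\tau_+^{-1}\tau_-^{-\delta}$ and $|G|\lesssim\Lambda\tau_+^{-\mu}$. Our goal is to show that $\Phi$ preserves admissibility. Until the end of Section \ref{improve}, $F$ is admissible and $f$ is the solution of \eqref{V} in this field.

\subsection{Immediate consequences for the characteristics}
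Use a smooth partition of unity to write $f_0=\sum f_{0,R,\Gamma}$, where $R,\Gamma\in\{1,2,4,\dots\}$ and $f_{0,R,\Gamma}\ge0$ is supported in
\[
\{R/2\le\langle x\rangle\le2R,\ \Gamma/2\le v^0\le2\Gamma\}.
\]
Let $f_{R,\Gamma}$ be the corresponding solution of \eqref{V}. Then
\[
f_{R,\Gamma}\lesssim m(R\Gamma)^{-3},\qquad m:=\Lambda R^{3-N_x}\Gamma^{3-N_v}.
\]
Put $\LL=2\Lambda+\log(R\Gamma)$. We write $P_1\preceq P_2$ if $P_1\le C\LL^CP_2$, with $C$ \emph{independent of $A$}. We write $P_1\asymp P_2$ if both $P_1\preceq P_2$ and $P_2\preceq P_1$. Define
\[
a(s)=R+\frac s\Gamma,\qquad b(s)=R+\frac s{\Gamma^2},\qquad\sigma(s)=\Big(\frac{R\Gamma}s\Big)^\mu,\qquad\ell(s)=\frac1{R+s}\Big(\frac R{b(s)}\Big)^\mu.
\]
For $\omega\in\Sp$, let $\mathcal C_\omega=\{v:|v-v^0\omega|\le2\}$. It contains $v$ as soon as $|\omega-v/|v||\le1/v^0$. A characteristic is \emph{of type $(R,\Gamma,\omega)$} if it starts in the dyadic region above and $V(s_0)\in\mathcal C_\omega$ for some $s_0$.

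\begin{Lem}\label{char}
Along a characteristic of type $(R,\Gamma,\omega)$, for all $s\ge0$ and $n\in\Sp$,
\begin{gather}
V^0\asymp\Gamma,\qquad|V-V^0\omega|\preceq1,\qquad1-n\cdot\hV\asymp\Gamma^{-2}+|n-\omega|^2,\label{K1}\\
|X-s\omega|\preceq a,\qquad|s-\omega\cdot X|\preceq b,\qquad s-|X|\preceq b\preceq R+(s-|X|)_+,\label{K2}\\
|K|\preceq\ell(s),\qquad\int_0^\infty\ell\dr s\preceq1,\label{K3}\\
\tau_-^{-\mu}\preceq\Gamma\sigma,\qquad|Y|\preceq s\sigma/\Gamma\qquad\text{if }s\ge R\Gamma.\label{K4}
\end{gather}
The bounds \eqref{K1}--\eqref{K3} hold for any $C^1$ field with $|F|\le C_0\Lambda\tau_+^{-1}\tau_-^{-\mu}$.
\end{Lem}

\begin{proof}
Let $\gamma=\sup_{[0,T]}V^0$. On $[0,T]$ we have $s-|X|\ge s/(2\gamma^2)-2R$, so $\tau_-\gtrsim1+s/(R\gamma^2)$. We also have $\tau_+\gtrsim R+s$. Hence
\[
\int_0^T|K|\dr s\lesssim\Lambda\int_0^\infty\frac{\dr s}{(R+s)(1+s/(R\gamma^2))^\mu}\lesssim\Lambda\log(2\gamma).
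\]
Thus $\gamma\le2\Gamma+C\Lambda\log(2\gamma)$, which gives $\gamma\lesssim\Gamma+\Lambda^2$. This proves \eqref{K3}, the last bound in \eqref{K2}, and $\tau_-\succeq b/R$.

The total variation of $V$ is therefore $\preceq1$. This gives the first two bounds in \eqref{K1}, and the third follows from $2(1-n\cdot\hV)=|n-\hV|^2+|V^0|^{-2}$. Integrating $|\hV-\omega|\preceq\Gamma^{-1}$ and $1-\omega\cdot\hV\preceq\Gamma^{-2}$ gives the rest of \eqref{K2}.

Let $s\ge R\Gamma$. Then $\tau_-^{-\mu}\preceq(R\Gamma^2/s)^\mu\le\Gamma\sigma$ and $|Y|\preceq a\le2s/\Gamma$. By \eqref{null},
\[
s|K|\preceq s^{-\mu}+\Gamma^{-1}\tau_-^{-\mu}\preceq\sigma.
\]
So $|\dot Y|\preceq\sigma/\Gamma$, and we integrate from time $R\Gamma$, where $|Y|\preceq R$.
\end{proof}

\section{Estimates for the distribution function}\label{Sec4}

\subsection{Control of the Lorentz force}
Fix $(R,\Gamma,\omega)$. We measure positions and momenta with the norms
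\[
\|\xi\|=|\xi|+\Gamma|\omega\cdot\xi|,\qquad|P|_*=|\omega\times P|+\Gamma^{-1}|P|,
\]
which are dual to each other up to absolute constants.

Let $(X_i,V_i)$, $i=1,2$, be two characteristics of type $(R,\Gamma,\omega)$. We write $\Delta$ for the difference of a quantity between them. Then $\Delta\hV=\bar D\,\Delta V$, where $\bar D=\int_0^1D(V_2+\lambda\Delta V)\dr\lambda$. The intermediate momenta satisfy \eqref{K1}, and
\[
v^0\,P\cdot D(v)P=|\hv\times P|^2+|v^0|^{-2}|P|^2.
\]
Using the Cauchy--Schwarz inequality for this quadratic form, we obtain
\begin{equation}\label{coer}
P\cdot\bar DP\asymp\Gamma^{-1}|P|_*^2,\qquad\|\bar DP\|\preceq\Gamma^{-1}|P|_*.
\end{equation}
The curves $X_\lambda=X_2+\lambda\Delta X$, $0\le\lambda\le1$, start in $\{|x|\le2R\}$ and satisfy $1-|\dot X_\lambda|\succeq\Gamma^{-2}$. The first bound in \eqref{K4} therefore holds along them. Changing variables from $s$ to $s-|X_\lambda|$, we also get
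\begin{equation}\label{theta}
\theta(s):=\Gamma^{-2}\int_0^1\tau_-^{-1-\mu}(s,X_\lambda)\dr\lambda,\qquad\int_0^\infty\theta\dr s\preceq1.
\end{equation}

\begin{Pro}\label{force}
Let $F\ne0$ be admissible. For $s\ge8R\Gamma$, we can write $\Delta K^\ret=\dot{\mathcal P}+\mathcal R$, and for all $0<h\le s/8$,
\begin{align}
\frac s\Gamma|\Delta K^\inc|_*&\preceq\sigma\Big(\Big(\frac1s+\theta\Big)\|\Delta X\|+\frac{|\Delta V|_*}\Gamma\Big),\label{Fin}\\
\frac1\Gamma|\mathcal P|_*&\preceq A\,\frac\sigma s\,\|\Delta X\|,\label{FP}\\
\frac s\Gamma|\mathcal R|_*&\preceq A\sigma\Big(\frac{\|\Delta X\|\log(s/h)+h}s+\frac{|\Delta V|_*}\Gamma\Big).\label{FR}
\end{align}
\end{Pro}

\begin{proof}
By \eqref{null},
\[
s\Delta K^\inc=\Delta G^\inc-Y_1\times\Delta B^\inc-(\Delta X-s\Delta\hV)\times B^\inc(s,X_2).
\]
Lemma \ref{free}, \eqref{K4} and \eqref{coer} then give \eqref{Fin}. We turn to $K^\ret$.

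\emph{Step 1: decomposition of the force.} Let $V$ satisfy \eqref{K1}, and put $w=\hV$, $\kappa_w=1-n\cdot w$ and $T_w=\partial_t+w\cdot\nabla_x$. A computation gives
\[
w\cdot\nabla_x\Big(\frac n{\kappa_wr}\Big)=\frac1{r^2}\Big(n+\frac w{\kappa_w}-\frac{(1-|w|^2)n}{\kappa_w^2}\Big).
\]
By \eqref{div} and an integration by parts in $y$,
\[
\nabla_x\int[g]\frac{\dr y}r=-T_w\int\frac{n[g]}{\kappa_w}\frac{\dr y}r-\int\Big(\frac{(1-|w|^2)n}{\kappa_w^2}-\frac w{\kappa_w}\Big)[g]\frac{\dr y}{r^2}.
\]
This is an identity between convolution kernels, so it applies to the sources in \eqref{pot}. Since $K^\ret=-T_w\psi+\nabla(w\cdot\psi-\phi)$, we obtain
\begin{equation}\label{NF}
K^\ret(t,x,V)=T_w\mathcal P_1+\mathcal P_2,\qquad\mathcal P_i(t,x,V)=\frac1{4\pi}\int_{\R^3}\int k_i\,\bar f(t-r,y,v)\frac{\dr v\dr y}{r^i},
\end{equation}
where
\[
k_1=(1-w\cdot\hv)\frac n{\kappa_w}-\hv,\qquad k_2=(1-w\cdot\hv)\Big(\frac{(1-|w|^2)n}{\kappa_w^2}-\frac w{\kappa_w}\Big).
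\]
These functions are $C^1$ in $(t,x)$ for $t>0$ and smooth in $V$.

By \eqref{K1}, we have $|n|_*+|w|_*\preceq\sqrt{\kappa_w}$, hence $|n\cdot\xi|\preceq\sqrt{\kappa_w}\,\|\xi\|$. We apply \eqref{kap} to $\kappa_w$ and note that $|\nabla_n\nabla_V\kappa_w|\lesssim\sqrt{\kappa_w}$. Each kernel $k\in\{k_1,\nabla_Vk_1,k_2\}$ then satisfies
\begin{equation}\label{kstar}
|k|_*+|\nabla_vk|_*\preceq\kappa_w^{-1/2},\qquad|\nabla_nk|_*\preceq\kappa_w^{-1}.
\end{equation}

\emph{Step 2: differentiation.} Let $t\ge8R\Gamma$, let $x$ satisfy $\tau_-^{-\mu}\preceq\Gamma\sigma(t)$, and let $\|\xi\|\le1$. Consider $W=k\chi(r/h)r^{-i}$ and $W'=(n\cdot\xi)W/\kappa$. By \eqref{kstar},
\[
|(n\cdot\xi)k|_*\preceq1,\qquad|\nabla_n((n\cdot\xi)k)|_*\preceq\kappa_w^{-1/2}.
\]
By \eqref{kap}, $|\hv\cdot\nabla_y\kappa|\lesssim\kappa/r$ and $|\nabla_v\kappa|\lesssim\kappa$. Using $2(\kappa\kappa_w)^{-1/2}\le\kappa^{-1}+\kappa_w^{-1}$, we deduce
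\[
|\xi\cdot\nabla_yW|_*+|\hv\cdot\nabla_yW'|_*\preceq\Big(\frac1\kappa+\frac1{\kappa_w}\Big)\frac1{r^{i+1}},\qquad|W'|_*+|\nabla_vW'|_*\preceq\frac1{\kappa r^i}.
\]
We use \eqref{IBP} for $\bar f$ on $\{r\le t\}$, and an ordinary integration by parts on $\{r>t\}$, where the source is static. This gives $|\xi\cdot\nabla_x\iint W\bar f|_*\preceq\mathcal Q_i$, with
\[
\mathcal Q_i=\int_{r\ge h}\frac{\bar\rho}{\kappa_w}\frac{\dr y}{r^{i+1}}+\int_{h\le r\le t}\int\frac{1+r|\bar K|}{\kappa r^{i+1}}\bar f\dr v\dr y+\frac1{t^i}\int_{r=t}\int\frac{f_0}\kappa\dr v\dr S_y.
\]

\emph{Step 3: bounds on $\mathcal Q_i$.} We claim that
\begin{equation}\label{Qb}
\mathcal Q_1\preceq A\,\frac{\Gamma\sigma}t,\qquad\mathcal Q_2\preceq A\,\frac{\Gamma\sigma}{t^2}\log\frac th.
\end{equation}
The last two terms of $\mathcal Q_1$ are $\preceq At^{-1}\tau_-^{-\mu}$, by \eqref{BA2}, \eqref{H2} and \eqref{mean}. For the first term, recall that $\int_{\Sp}\kappa_w^{-1}\dr n\preceq1$. By \eqref{BA2}, we have $\bar\rho\lesssim A\langle y\rangle^{-2-\mu}$ everywhere and $\bar\rho\lesssim At^{-2-\mu}$ for $r\le t/4$. We split into three regions.
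\begin{itemize}
\item The region $r\le t/4$ contributes $\preceq At^{-1-\mu}$.
\item The region $r\ge t/4$, $|y|\le t/\Gamma$ contributes $\preceq A\Gamma^2t^{-2}(t/\Gamma)^{1-\mu}=A(\Gamma/t)^{1+\mu}$.
\item In the region $|y|\ge t/\Gamma$, the integral of $\langle y\rangle^{-2-\mu}$ along any line is $\lesssim(\Gamma/t)^{1+\mu}$. Since $r^{-2}\dr y=\dr r\dr n$, it also contributes $\preceq A(\Gamma/t)^{1+\mu}$.
\end{itemize}
As $(\Gamma/t)^\mu\le\sigma$, the bound on $\mathcal Q_1$ follows. It is uniform as $h\to0$.

The part $r\ge t/4$ of $\mathcal Q_2$ is at most $4\mathcal Q_1/t$. For $r\le t/4$ we have $r|\bar K|\lesssim\Lambda$, and the first bound in \eqref{BA2} gives a contribution $\preceq At^{-2-\mu}\log(t/h)$. This proves \eqref{Qb}. Finally, the part of $\mathcal P_2$ removed by the cutoff has norm $\preceq Aht^{-2-\mu}$.

\emph{Step 4: conclusion.} For a function $\varphi(s,x,V)$, write $\Delta_x\varphi=\varphi(s,X_1,V_1)-\varphi(s,X_2,V_1)$. Set $\mathcal P=\Delta_x\mathcal P_1$. By \eqref{NF} and the chain rule, $\Delta K^\ret=\dot{\mathcal P}+\mathcal R$ with
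\[
\mathcal R=\Delta_x\mathcal P_2-\Delta\hV\cdot\nabla_x\mathcal P_1(s,X_2,V_1)-\dot V_1\cdot\Delta_x\nabla_V\mathcal P_1+\Delta\hV\times B^\ret(s,X_2).
\]
We apply \eqref{Qb} along the segment $[X_2,X_1]$. We also use $|\dot V_1|\preceq1/s$, $|B^\ret|\preceq\Gamma\sigma/s$ and $\|\Delta\hV\|\preceq|\Delta V|_*/\Gamma$. This gives \eqref{FP} and \eqref{FR}.
\end{proof}

\subsection{Dispersion in an angular sector}
The next estimate is the one satisfied by free transport, up to a power of $\LL$. It is essential that it does not involve $A$.

\begin{Pro}\label{disp}
For all $(t,x)$ and $\omega\in\Sp$,
\[
\int_{\mathcal C_\omega}f_{R,\Gamma}(t,x,v)\dr v\preceq\frac m{\Gamma^2a(t)^2\,b(t)}.
\]
\end{Pro}

\begin{proof}
Let $M\ge8$ be a parameter, on which implicit constants do not depend until it is fixed. Put $T_0=MR\Gamma$ and $T_1=A^{2/\mu}T_0$.

\emph{Step 1: comparison of two characteristics.} Let $t\ge2T_0$, and consider two characteristics of type $(R,\Gamma,\omega)$ with $\Delta X(t)=0$. Define
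\[
\mathcal N=\frac1\Gamma\int_{T_0}^t|\Delta V|_*\dr s,\qquad\mathcal M=\frac1\Gamma\int_{T_0}^t|\Delta V(s)-\Delta V(t)|_*\dr s,\qquad\mathcal V=\frac t\Gamma|\Delta V(t)|_*.
\]
By \eqref{coer}, $\|\Delta X\|\preceq\mathcal N$ on $[T_0,t]$. We claim that
\begin{equation}\label{MN}
\mathcal M\preceq M^{-\mu/2}\mathcal N+MR.
\end{equation}
If $F=0$, then $\mathcal M=0$. Otherwise we write $\Delta V(s)-\Delta V(t)=-\int_s^t\Delta K$. By Fubini's theorem, a part $\Xi$ of $\Delta K$ contributes at most $\Gamma^{-1}\int s|\Xi|_*\dr s$ to $\mathcal M$.
\begin{itemize}
\item By \eqref{Fin} and \eqref{theta}, $\Delta K^\inc$ contributes $\preceq M^{-\mu}\mathcal N$.
\item For $s\le T_1$, \eqref{BA1} gives $s|\Delta K^\ret|\lesssim A^{-2/\mu}$. The contribution is $\lesssim A^{-2/\mu}T_1/\Gamma=MR$.
\item For $s\ge T_1$, we use \eqref{FR} with $h=R$. We have $\log(s/R)\preceq\sigma^{-1/2}$ and $A\sigma(T_1)^{1/2}=M^{-\mu/2}$. Hence $\mathcal R$ contributes $\preceq M^{-\mu/2}(\mathcal N+R)$.
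\item If $t>T_1$, the term $\dot{\mathcal P}$ is integrated exactly. Since $\mathcal P(t)=0$, it contributes at most
\[
\frac{T_1}\Gamma|\mathcal P(T_1)|_*+\frac1\Gamma\int_{T_1}^t|\mathcal P|_*\dr s\preceq M^{-\mu/2}\mathcal N.
\]
\end{itemize}
This proves \eqref{MN}. Next, $\mathcal N\le\mathcal V+\mathcal M$, and
\[
\Big(\int_{T_0}^t\bar D\dr s\Big)\Delta V(t)=-\Delta X(T_0)-\int_{T_0}^t\bar D\,\big(\Delta V(s)-\Delta V(t)\big)\dr s.
\]
Take the scalar product with $\Delta V(t)$ and use \eqref{coer}. We get $\mathcal V\preceq\|\Delta X(T_0)\|+\mathcal M$. We now fix $M=C\LL^C$ large enough to absorb $\mathcal N$ in \eqref{MN}, and obtain
\begin{equation}\label{two}
|\Delta V(t)|_*\preceq\frac\Gamma t\big(\|\Delta X(T_0)\|+R\big).
\end{equation}

\emph{Step 2: covering.} Let $\Sigma$ be the set of $v\in\mathcal C_\omega$ with $f_{R,\Gamma}(t,x,v)\ne0$. If $t\le2T_0$, then $|\Sigma|\preceq\Gamma$ and $a,b\preceq R$, which gives the result.

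Let $t\ge2T_0$, and follow the characteristics through $(t,x,v)$, $v\in\Sigma$, back to time $T_0$. By \eqref{K2}, they lie in a ball of radius $\preceq R$. By \eqref{K1}, they also satisfy
\[
|\omega\cdot X(T_0)-\omega\cdot x+t-T_0|\preceq t/\Gamma^2.
\]
These positions can thus be covered by $\preceq\min(\Gamma,t/(R\Gamma))$ sets of $\|\cdot\|$-diameter $R$. By \eqref{two}, each set corresponds to momenta in a $|\cdot|_*$-ball of radius $\preceq R\Gamma/t$. Such a ball has volume $\preceq\Gamma(R\Gamma/t)^3$. Therefore
\[
\int_{\mathcal C_\omega}f_{R,\Gamma}\dr v\preceq\frac m{(R\Gamma)^3}\,\Gamma\Big(\frac{R\Gamma}t\Big)^3\min\Big(\Gamma,\frac t{R\Gamma}\Big)=\frac m{t^2}\min\Big(\frac{\Gamma^2}t,\frac1R\Big).
\]
Since $\Gamma a\le2t$, this is the claim.
\end{proof}

\subsection{Decay of velocity averages}
From now on we put $\ts=R+t+|x|$ and $\us=R+|u|$, and abbreviate $\mathcal S(s)=\mathcal S[f_{R,\Gamma}](s;t,x)$.

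\begin{Cor}\label{sph}
For all $s\ge0$,
\begin{equation}\label{S1}
\mathcal S(s)\preceq\frac m{b(s)\,(a(s)+|x|)^2}.
\end{equation}
If $3t/4\le s\le t$ and $0\le\beta\le1$, then
\begin{equation}\label{S2}
\mathcal S(s)\preceq mR^{\beta-1}\Gamma^{2\beta}\,\ts^{-2-\beta}.
\end{equation}
\end{Cor}

\begin{proof}
Each $v$ in the support belongs to $\mathcal C_\omega$ for a set of $\omega$ of measure $\succeq\Gamma^{-2}$. By Proposition \ref{disp}, \eqref{K1} and \eqref{K2},
\[
\mathcal S(s)\preceq\frac m{a^2b}\iint_{\Sp\times\Sp}\frac{\mathbf 1_{|x-(t-s)n-s\omega|\le\varrho}}{\Gamma^{-2}+|n-\omega|^2}\dr\omega\dr n,\qquad\varrho=C\LL^Ca.
\]
The measure $(\Gamma^{-2}+|n-\omega|^2)^{-1}\dr\omega\dr n$ has mass $\preceq1$ and is invariant under simultaneous rotations of $n$ and $\omega$. Its image under $(n,\omega)\mapsto(t-s)n+s\omega$ is therefore radial. The ball $B(x,\varrho)$ contains a fraction $\lesssim\varrho^2/(\varrho+|x|)^2$ of any sphere centered at $0$. This proves \eqref{S1}.

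Suppose that $3t/4\le s\le t$ and $\mathcal S(s)\ne0$. A point $y$ of the support with $|x-y|=t-s$ satisfies $t/2-|x|\le s-|y|\preceq b\le a$, so $a+|x|\succeq\ts$. We also have $|x|\le t+2R$, so $b\gtrsim R+\ts/\Gamma^2\ge R^{1-\beta}(\ts/\Gamma^2)^\beta$. This gives \eqref{S2}.
\end{proof}

\section{Estimates for the electromagnetic field and global existence}\label{Sec5}

\subsection{Two integral bounds}
Let
\[
\mathcal I=\int_{r\le t}\int\frac{f_{R,\Gamma}}{\kappa r^2}\dr v\dr y,\qquad\mathcal J=\int_{r\le t}\int\frac{|K|f_{R,\Gamma}}{\kappa r}\dr v\dr y.
\]
Both vanish unless $u\ge-2R$.

\begin{Lem}\label{cone}
We have
\[
\mathcal I\preceq\frac m{\ts\,(\us+\ts/\Gamma^2)},\qquad\mathcal J\preceq\frac m{\ts\,\us}.
\]
\end{Lem}

\begin{proof}
Let $M'=C'\LL^{C'}$ be large. We split the cone according to the size of $b(s)$.

\emph{The region $M'b(s)\ge u$.} On the cone $s-|y|\le u$, so \eqref{K2} gives $b\asymp\us$ on the support. Hence $s\preceq\Gamma^2\us$ and $a+|x|\succeq\ts$. By \eqref{S1}, $\mathcal S(s)\preceq m/(\us\ts^2)$. The contributions to $\mathcal I$ and $\mathcal J$ are respectively
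\[
\preceq\min(t,\Gamma^2\us)\frac m{\us\ts^2}\qquad\text{and}\qquad\preceq\frac{mt}{\us\ts^2}\int_0^\infty\ell\dr s.
\]
Both are acceptable.

\emph{The region $M'b(s)<u$.} Here $R\le u\le t$, so $\ts$ and $\us$ are comparable to $t$ and $u$. Consider a characteristic crossing the cone in this region, and let $\omega=V(0)/|V(0)|$. Then
\[
u\le t-\omega\cdot x=\tfrac12r|n-\omega|^2+(s-\omega\cdot y),
\]
and $|s-\omega\cdot y|\le u/2$ if $M'$ is large. Using \eqref{K1} and $s/\Gamma^2\le u$, we deduce
\begin{equation}\label{far1}
r\kappa\asymp\mathsf q(\omega):=t(1+\Gamma^{-2})-\omega\cdot x.
\end{equation}
By \eqref{K1} again, $1-n\cdot\hV\preceq\kappa$ at all times along the characteristic. Hence $s-n\cdot y\preceq s\kappa+R$, and
\[
ut\le t^2-|x|^2=s^2-|y|^2+2r(s-n\cdot y)\le C\LL^C(tb+sr\kappa).
\]
For $M'$ large, this gives $ut\preceq s\,\mathsf q$. Consequently
\begin{equation}\label{far2}
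r|K|\preceq t/s\preceq\mathsf q/u.
\end{equation}
Under $f_{0,R,\Gamma}\dr z$, the law of $\omega$ has density $\lesssim m$ on $\Sp$. By \eqref{flux}, \eqref{far1} and \eqref{far2}, the two contributions are bounded, up to powers of $\LL$, by
\[
m\int_{\Sp}\frac{\dr\omega}{\mathsf q^2}=\frac{4\pi m}{t^2(1+\Gamma^{-2})^2-|x|^2}\lesssim\frac m{t(u+t/\Gamma^2)},\qquad\frac mu\int_{\Sp}\frac{\dr\omega}{\mathsf q}\lesssim\frac{m\log(2\Gamma)}{ut}.\qedhere
\]
\end{proof}

\subsection{Improvement of the induction assumptions}\label{improve}
Let $F^\ret_{R,\Gamma}$ be the part of $\Phi(F)-F^\inc$ generated by $f_{R,\Gamma}$ in \eqref{GS}. Put $H=R\Gamma$. We write $\lesssim_H$ for an inequality that holds up to a factor $C(\Lambda H)^C$.

\begin{Lem}\label{pieces}
For $\epsilon\le1/8$,
\begin{align}
|F^\ret_{R,\Gamma}|&\preceq\frac m{\ts\us},&|G^\ret_{R,\Gamma}|&\preceq\frac m{\sqrt{\ts\us}},\label{sharp}\\
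|F^\ret_{R,\Gamma}|&\lesssim_H\frac{\epsilon^{1/3}}{\tau_+\tau_-},&|G^\ret_{R,\Gamma}|&\lesssim_H\frac{\epsilon^{1/3}}{\tau_+}.\label{crude}
\end{align}
Moreover, $F^C_{R,\Gamma}=F^D_{R,\Gamma}=0$ for $u>2R$, and $|F^S_{R,\Gamma}|\lesssim_H\tau_+^{-1}\tau_-^{-1-\mu}$.
\end{Lem}

\begin{proof}
We drop the indices $R,\Gamma$. By \eqref{ker}, \eqref{Gker} and $(s+|y|)|K|\lesssim\Lambda$,
\begin{equation}\label{byIJ}
|F^T|\preceq\mathcal I/\Gamma,\qquad|F^S|\preceq\mathcal J/\Gamma,\qquad|G^T|+|G^S|\preceq\ts\,\mathcal I/\Gamma.
\end{equation}
As $\Gamma\us+\ts/\Gamma\ge\sqrt{\ts\us}$, Lemma \ref{cone} gives \eqref{sharp} for these terms.

The data are supported in $\{|y|\le2R\}$ and satisfy $\int\kappa^{-1}f_{0,R,\Gamma}\dr v\preceq mR^{-3}$. Hence
\[
|F^C|\preceq\frac m{\ts^2}\mathbf 1_{u\le2R},\qquad|F^D|\preceq\frac m{R\ts}\mathbf 1_{|u|\le2R},\qquad|G^C|+|G^D|\preceq\frac m\ts,
\]
where we used \eqref{Gker} with $s=0$. This completes the proof of \eqref{sharp}. Since also $\int\kappa^{-1}f_{0,R,\Gamma}\dr v\lesssim\epsilon\Gamma^2$, the same computation gives \eqref{crude} for $F^C$ and $F^D$.

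On the support, $\kappa^{-1}\lesssim_H1$ and $\tau_+\lesssim_H1+t$. By \eqref{S2} with $\beta=1$, $\rho_{R,\Gamma}(s,y)\lesssim_H(1+s)^{-3}$. The total mass of the piece is $\lesssim\epsilon R^3$. Split $\mathcal I$ at $r=\lambda(1+t)$, with $\lambda=\epsilon^{1/3}$, and use \eqref{flux} for the outer part. We get
\[
\mathcal I\lesssim_H(\lambda+\epsilon\lambda^{-2})\tau_+^{-2}=2\epsilon^{1/3}\tau_+^{-2}.
\]
Finally, $-2R\le u\le2s+2R$ on the support, so $|K|\lesssim_H(1+s)^{-1-\mu}\lesssim_H\tau_-^{-1-\mu}$. Thus $\mathcal J\lesssim_H\tau_-^{-1-\mu}t\,\mathcal I$, and \eqref{byIJ} gives the remaining claims.
\end{proof}

By the choice of $\mu$, there is $\eta>0$ such that
\[
\LL^Cm\big(R^{\delta-1}+R^{\mu-1}\Gamma^{2\mu}\big)\lesssim\Lambda^{C+1}H^{-\eta}.
\]
We also have $\ts\us\ge R^{1-\delta}\tau_+\tau_-^\delta$ and $\sqrt{\ts\us}\ge R^{1-\mu}\tau_+^\mu$. Summing \eqref{S2}, with $\beta=\mu$, and Lemma \ref{cone}, we see that $(f,K)$ satisfies \eqref{BA2} with a constant $C\Lambda^C$ that does not depend on $A$. \emph{We take this constant as $A$.}

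By Lemma \ref{pieces}, the left side of \eqref{BA1} for $\Phi(F)$ is at most
\[
C\Lambda^C\sum_{R,\Gamma}\min\big(H^{-\eta},H^C\epsilon^{1/3}\big)\lesssim\Lambda^C\epsilon^{\eta'}
\]
for some $\eta'>0$. This is at most $A^{-2/\mu}$ if $\epsilon\le c\Lambda^{-p}$ for suitable $c$ and $p$, which we assume from now on. To conclude that $\Phi(F)$ is admissible, it remains to prove that it is regular.

\subsection{The first order derivatives}
In the rest of this section we work on a slab $[0,T]\times\R^3$, and constants may depend on $T$ and on the data. Put $L_F(t)=\sup_{[0,t]\times\R^3}|\nabla_{t,x}F|$.

\begin{Lem}\label{reg}
If $F$ is regular and $|F|\le C_0\Lambda$, then $\Phi(F)$ is regular and
\[
L_{\Phi(F)}(t)\lesssim1+\int_0^tL_F\dr s.
\]
\end{Lem}

\begin{proof}
Along characteristics $V^0$ changes by a bounded factor. Gr\"onwall's inequality gives
\begin{equation}\label{gradf}
f\lesssim|v^0|^{-N},\qquad|\nabla_{x,v}f|\lesssim h^{-1}|v^0|^{-N},\qquad h:=\exp\Big(-C\int_0^t(1+L_F)\dr s\Big).
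\end{equation}
The field $F^\inc+F^C+F^D$ is regular and does not depend on $F$. Write $F^T$ and $F^S$ in the variables $(r,n)$. By \eqref{ker} and \eqref{kap}, we may differentiate in $x$ under the integral, and the result is continuous. Time derivatives are then controlled by \eqref{M}. When the derivative falls on $K$, the contribution is $\lesssim\int_0^tL_F$.

When it falls on $f$, we write $f=f^\flat+g$ with $f^\flat=f_0(x-t\hv,v)$. By \eqref{H3},
\[
|\nabla_xf^\flat|\lesssim|v^0|^{-N},\qquad|\nabla_vf^\flat|\lesssim|v^0|^{-N-1}.
\]
So $f^\flat$ contributes $O(1)$. The function $g$ vanishes at $t=0$ and solves
\[
(\partial_t+\hv\cdot\nabla_x)g=-\nabla_v\cdot(Kg)+\mathfrak s,\qquad\mathfrak s=-K\cdot\nabla_vf^\flat.
\]
Integrating along characteristics, we gain one power of $v^0$:
\[
|g|+|\mathfrak s|\lesssim|v^0|^{-N-1}.
\]
We insert the cutoff $\chi(r/h)$. By \eqref{gradf}, the part $r\le2h$ contributes $O(1)$. For the other part we use \eqref{IBP}, with $W=k\chi r^{-2}$ or $W=kK\chi r^{-1}$, where $k$ satisfies \eqref{ker}. By \eqref{kap}, all the resulting integrands are bounded by
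\[
\frac{|v^0|^{-N-1}}{v^0\kappa^2}\Big(\frac1{r^3}+\frac{L_F(t-r)}r\Big)\mathbf 1_{h\le r\le t}.
\]
Since $\int_{\Sp}\kappa^{-2}\dr n=4\pi|v^0|^2$ and $N>3$, the integral is $\lesssim1+\log(1/h)+\int_0^tL_F$.
\end{proof}

\subsection{Convergence of the iteration}
Let $F_{(0)}=0$ and $F_{(l+1)}=\Phi(F_{(l)})$. All these fields are admissible. By Lemma \ref{reg} and induction, $L_{F_{(l)}}(t)\le Ce^{Ct}$ uniformly in $l$.

Let $F$ and $F'$ be bounded $C^1$ fields on the slab, with $F$ Lipschitz, and let $f$ and $f'$ be the associated distributions. The difference $f-f'$ solves the Vlasov equation of $F'$ with source $(K'-K)\cdot\nabla_vf$. By \eqref{gradf}, \eqref{GS} and \eqref{ker},
\begin{equation}\label{contr}
\big\||v^0|^N(f-f')(t)\big\|_{L^\infty}+\big\|(\Phi(F)-\Phi(F'))(t)\big\|_{L^\infty}\lesssim\int_0^t\|(F-F')(s)\|_{L^\infty}\dr s.
\end{equation}
This proves uniqueness. It also shows that the iterates converge uniformly on slabs. The limit $(f,F)$ is a Lipschitz solution that satisfies \eqref{GS}, and $|v^0|^N\nabla_{x,v}f$ is bounded on slabs.

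Let us check that this solution is $C^1$. Differentiate \eqref{V} and \eqref{GS} in the sense of distributions, and integrate the first equation along the bi-Lipschitz flow. The pair $U=(|v^0|^N\nabla_{x,v}f,\nabla_xF)\in L^\infty$ then solves a Volterra integral system in time, with bounded continuous data. Its operators preserve bounded continuous functions. Its only nonlinear term is the product of the two components of $U$, and we truncate it outside the range of $U$ to make it globally Lipschitz. The truncated system has a unique bounded solution, which is the uniform limit of its continuous Picard iterates. So $U$ is continuous. By the equations, so are $\partial_tf$ and $\partial_tF$.

The bound \eqref{BA1} passes to the limit, and so does \eqref{BA2} by Fatou's lemma. Hence $F=\Phi(F)$ is admissible, and all the previous estimates apply to the solution. Point 1 of Theorem \ref{ThA} is \eqref{BA1}. Point 2 follows by summing \eqref{S2}, and point 3 follows from \eqref{K3}. Point 4 is proved in Section \ref{Sec7}.

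\section{Modified scattering for the distribution function}\label{Sec6}

In this section $N_x>3$. After decreasing $\eta$, we then have $\LL^Cm\lesssim\Lambda^{C+1}H^{-\eta}$. The exponent $\nu>0$ may decrease from line to line.

\subsection{Self-similar profile of the field}
Summing \eqref{sharp} gives $|F-F^\inc|\lesssim\Lambda^C\tau_+^{-1}\tau_-^{-1}$. By \eqref{K3}, the characteristics of the piece $(R,\Gamma)$ satisfy
\begin{equation}\label{conv}
|V(s)-V_\infty|\lesssim_H(1+s)^{-\mu},\qquad|X(s)-s\hV_\infty|\lesssim_H(1+s)^{1-\mu}.
\end{equation}
Under $f_{0,R,\Gamma}\dr z$, the law of $X(t)/t$ has density $t^3\rho_{R,\Gamma}(t,t\,\cdot)\lesssim_H1$. So the law of $\hV_\infty$ also has a density $\lesssim_H1$. Therefore the law of $V_\infty$ under $f_0\dr z$ has a density $Q_\infty\in L^1$. By dominated convergence, it is the weak limit of $\int f(t,x,\cdot)\dr x$. Set
\[
F^\infty_{R,\Gamma}(\zeta)=\int f_{0,R,\Gamma}(z)\,\mathbf F(\zeta-\hV_\infty,V_\infty)\dr z.
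\]

Let $u\ge4R$. Every characteristic of the piece crosses the backward cone of $(t,x)$, at a time $s\ge u/4$. For $\xi=r(n-\hv)$ one has $|\xi|^2+(v\cdot\xi)^2=(v^0r\kappa)^2$. Hence \eqref{GS} and \eqref{flux} give the Li\'enard--Wiechert formula
\[
F^T_{R,\Gamma}(t,x)=\int f_{0,R,\Gamma}(z)\,\mathbf F(\xi,V(s))\dr z,\qquad\xi=x-X(s)-(t-s)\hV(s).
\]
Let $\xi'=x-t\hV_\infty$. By \eqref{conv}, $|\xi-\xi'|\lesssim_Htu^{-\mu}$. The field $\mathbf F$ is smooth for $\xi\ne0$ and homogeneous of degree $-2$ in $\xi$. For momenta of size $\lesssim_H1$, this gives
\begin{equation}\label{hol}
|\mathbf F(\xi,v)-\mathbf F(\xi',v')|\lesssim_H|\xi-\xi'|^{1/2}\big(|\xi|^{-5/2}+|\xi'|^{-5/2}\big)+|v-v'|\,|\xi|^{-2}.
\end{equation}
For $\alpha\in\{2,5/2\}$, we have
\[
\int f_{0,R,\Gamma}\big(|\xi|^{-\alpha}+|\xi'|^{-\alpha}\big)\dr z\lesssim_Ht^{-\alpha}.
\]
For $\xi'$, this follows from the bounded density of $\hV_\infty$. For $\xi$, use $r\lesssim_H|\xi|$, the density bound when $r\le t/2$, and the mass bound when $r\ge t/2$. We conclude that
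\[
|F^T_{R,\Gamma}-t^{-2}F^\infty_{R,\Gamma}(x/t)|\lesssim_Ht^{-2}u^{-\mu/2}.
\]
By \eqref{hol}, $F^\infty_{R,\Gamma}$ is also $\frac12$-H\"older continuous, with norm $\lesssim_H1$.

Now take $x=t\zeta$ with $|\zeta|<1$, and let $t\to\infty$ in Lemma \ref{cone}. Fatou's lemma gives
\[
\int f_{0,R,\Gamma}\,|\mathbf F(\zeta-\hV_\infty,V_\infty)|\dr z\preceq\frac m{1-|\zeta|}.
\]
Together with Lemma \ref{pieces}, these bounds yield
\[
\big|F^\ret_{R,\Gamma}-t^{-2}F^\infty_{R,\Gamma}(x/t)\big|\lesssim\frac{\Lambda^C}{tu}\min\big(H^{-\eta},H^Cu^{-\mu/2}\big)\qquad(u\ge1).
\]
For $u\le4R$, the second bound in the minimum follows from the first. Summing over $R$ and $\Gamma$ proves \eqref{profile}. The same interpolation shows that $F^\infty=\sum F^\infty_{R,\Gamma}$ is locally H\"older continuous. This proves point 1 of Theorem \ref{ThB}. For the link between this profile and the distribution $\delta(x-t\hv)Q_\infty(v)$, see also \cite{Bmap,Br}.

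\subsection{Backward stability of the characteristics}
In the rest of this section, constants may depend on the solution and on a compact set $\mathcal K\subset\R^6$. The exponent $\nu$ does not depend on $\mathcal K$.

\begin{Lem}\label{stab}
There is $T$ with the following property. If $\tau\ge T$ and two characteristics of $F$ issued from $\mathcal K$ satisfy $d:=|\Delta X(\tau)|+\tau|\Delta V(\tau)|\le1$, then
\[
|\Delta X(0)|+|\Delta V(0)|\lesssim d^{1/2}.
\]
\end{Lem}

\begin{proof}
These characteristics satisfy \eqref{K1}--\eqref{K4} with $R=\Gamma=1$ and any $\omega$, with constants depending on $\mathcal K$. So Proposition \ref{force} applies, and $\theta\lesssim s^{-1-\mu}$. For $T\le s\le\tau$, define
\[
\mathcal E(s)=|\Delta X(\tau)|+\int_s^\tau|\Delta V|+s|\Delta V-\mathcal P|(s).
\]
Then $|\Delta X|\le\mathcal E$. By \eqref{FP}, we also have $s|\Delta V|\lesssim\mathcal E$ and $\mathcal E(\tau)\lesssim d$. We choose $h=\min(\|\Delta X\|,s/8)$ in \eqref{FR}, letting $h\to0$ if $\Delta X=0$. This gives
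\[
-\dot{\mathcal E}\le|\mathcal P|+s|\Delta K^\inc+\mathcal R|\lesssim s^{-1-\mu/2}\,\mathcal E\log\Big(2+\frac1{\mathcal E}\Big).
\]
If $T$ is large, the integral of $s^{-1-\mu/2}$ over $[T,\infty)$ is small, and Osgood's lemma gives $\mathcal E(T)\lesssim d^{1/2}$. On $[0,T]$ the flow is Lipschitz.
\end{proof}

\subsection{Convergence along modified characteristics}
We prove points 2 and 3 of Theorem \ref{ThB} together. In both cases, Lemma \ref{free} and \eqref{profile} give, in each interior cone,
\begin{equation}\label{int}
|F^\rf|+t|\nabla_xF^\rf|\lesssim t^{-1-\mu},\qquad F=F^\rf+t^{-2}F^\infty(x/t)+O(t^{-2-\nu}).
\end{equation}
For $\nabla_xE^\inc$, we used $tE^\inc=G^\inc-x\times B^\inc$. Say that a characteristic $(X_1,V_1)$ of $F$ and a characteristic $(X_2,V_2)$ of $F^\rf$ are \emph{matched at time $t$} if
\[
V_1(t)=V_2(t),\qquad X_1(t)=X_2(t)-\log(t)\,\C(V_2(t)).
\]

\begin{Lem}\label{shadow}
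There is $T$ with the following property. Suppose that two characteristics are matched at a time $t\ge T$, and that one of them is issued from $\mathcal K$. Let $v_\infty$ be the limiting momentum of that one. Then, for $T\le s\le t$,
\[
\big|Y_1-Y_2+\log(s)\C(v_\infty)\big|+\big|s(\hV_1-\hV_2)+\C(v_\infty)\big|\lesssim s^{-\nu}+s/t.
\]
In particular, both characteristics are issued from a compact set $\mathcal K'$ independent of $t$.
\end{Lem}

\begin{proof}
Put $Z=Y_1-Y_2+\log(s)\C(v_\infty)$ and $U=\hV_1-\hV_2+\C(v_\infty)/s$. Then $\dot Z=-s\dot U$, and
\[
\dot U=D(V_1)K(s,X_1,V_1)-D(V_2)K^\rf(s,X_2,V_2)-s^{-2}\C(v_\infty).
\]
By Lemma \ref{char}, the characteristic issued from $\mathcal K$ satisfies $|V-v_\infty|+|X/s-\hv_\infty|\lesssim s^{-\mu}$. Since $\C$ is locally H\"older continuous, $|Z(t)|\lesssim t^{-\nu}$. Also $t|U(t)|\le C_1$, where $C_1$ is a bound for $|\C(v_\infty)|$ over $\mathcal K$.

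Going backward from $t$, suppose that $|Z|+s|U|\le C_1+1$. Then $|X_1-X_2|\lesssim\log s$ and $|\hV_1-\hV_2|\lesssim1/s$. For $T$ large, both curves therefore stay in a fixed interior cone and have bounded momenta. By \eqref{int} and the H\"older continuity of $F^\infty$, we get $|\dot U|\lesssim s^{-2-\nu}$. Hence
\[
|Z|+s|U|\le C_1s/t+Cs^{-\nu}.
\]
For $T$ large this improves the assumption, so the bound holds on $[T,t]$.
\end{proof}

Let $\Omega_t(z)$ be the initial point of the characteristic of $F$ matched at time $t$ with the characteristic of $F^\rf$ issued from $z$. The map $\Omega_t$ is a composition of two flows and a shear, so it is a measure preserving homeomorphism of $\R^6$. The function in Theorem \ref{ThB} is $f_0\circ\Omega_t$.

Let $z\in\mathcal K$ and $t'\ge t$, with $t$ large. By Lemma \ref{shadow}, the characteristics issued from $\Omega_t(z)$ and $\Omega_{t'}(z)$ satisfy
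\[
|\Delta X|+\tau|\Delta V|\lesssim t^{-\nu}\qquad\text{at time }\tau=\sqrt t.
\]
Lemma \ref{stab}, applied to $\mathcal K'$, gives $|\Omega_t(z)-\Omega_{t'}(z)|\lesssim t^{-\nu/2}$. As $f_0$ is Lipschitz, $f_0\circ\Omega_t$ converges locally uniformly, at a polynomial rate, to a continuous function $f_\infty$.

Lemma \ref{shadow} also gives $\Omega_t^{-1}(\mathcal K)\subset\mathcal K'$ for large $t$. The $L^1$ and $L^\infty$ norms of $f_0\circ\Omega_t$ outside $\mathcal K'$ are thus at most those of $f_0$ outside $\mathcal K$. These are arbitrarily small for $\mathcal K$ large, so the convergence holds in $L^1\cap L^\infty$. Theorem \ref{ThB} is proved.

\section{Scattering result for the electromagnetic field}\label{Sec7}

We return to the range $N_x>2+\delta$ and prove point 4 of Theorem \ref{ThA}. Let $F^{\mathrm{adv}}_{R,\Gamma}$ be the field derived from the advanced potentials of $f_{R,\Gamma}$. By \eqref{K2}, each forward light cone meets the support of this piece in a compact set. The field is therefore well defined and continuous. By charge conservation, it solves \eqref{M} with the sources of $f_{R,\Gamma}$.

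Time reversal in \eqref{GS} expresses this field through integrals over the forward cone $s=t+r$, $y=x+rn$, with no data term. By \eqref{ker} and $r|K|\lesssim\Lambda$,
\[
|F^{\mathrm{adv}}_{R,\Gamma}|\preceq\frac1\Gamma\int_t^\infty\mathcal S(s)\dr s.
\]
On the support we have $u\le s-|y|\preceq a(s)$, so $a+|x|\succeq\ts+s/\Gamma$. We also have $|x|\le2R+2s$, so $R+s\gtrsim\ts$. We use \eqref{S1}, once with $b\ge R$ and once with $b\ge(R+s)/\Gamma^2$. For $0\le q\le1$, this gives
\[
|F^{\mathrm{adv}}_{R,\Gamma}|\preceq\frac m\Gamma\int_{R+s\gtrsim\ts}\frac{\dr s}{b(s)(\ts+s/\Gamma)^2}\preceq m\min\Big(\frac1{R\ts},\frac\Gamma{\ts^2}\Big)\le\frac{\Lambda R^{2+q-N_x}\Gamma^{3+q-N_v}}{\tau_+^{1+q}}.
\]
The series converges uniformly when $q<N_x-2$ and $q<N_v-3$. The field
\[
F^{\mathrm{out}}=F-\sum_{R,\Gamma}F^{\mathrm{adv}}_{R,\Gamma}
\]
then has the required properties. This completes the proof of Theorem \ref{ThA}.

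\section{Optimality of the exponents}\label{Sec8}

If $f_0$ saturates \eqref{H2} with $N_v\le3$, then $\rho_0$ is infinite. If it saturates \eqref{H2} with $N_x\le2$, Gauss's law is incompatible with \eqref{H1} for every $\delta>0$. The next result shows that Theorem \ref{ThA} fails at $\delta=0$, however small the data are.

\begin{Pro}
Let $0\le f_0\in C_c^\infty$ and $\lambda>0$. Take $E_0=E^c$ and $B_0=\lambda\nabla\log\langle x\rangle\times e_3$, so that \eqref{H1} holds with $\delta=0$. If a global solution satisfies $F-F^\inc=o(1/t)$ in every interior cone, then no characteristic has a limiting momentum.
\end{Pro}

\begin{proof}
The third component of $G^\inc$ is the free wave with data $(-\lambda(x_1^2+x_2^2)\langle x\rangle^{-2},0)$. By Kirchhoff's formula, $G^\inc_3(t,t\zeta)$ converges, locally uniformly for $|\zeta|<1$, to the value at $(1,\zeta)$ of the wave with data $(g,0)$, where $g=-\lambda(x_1^2+x_2^2)|x|^{-2}$. This wave is $\partial_t(t\mathbb M_tg)$. As $g$ is homogeneous of degree $0$, polar coordinates centered at the origin give the value
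\[
\frac1{4\pi}\int_{\Sp}\frac{(1-|\zeta|^2)\,g(\omega)}{\big(1-|\zeta|^2+(\zeta\cdot\omega)^2\big)^{3/2}}\dr\omega<0.
\]
Suppose that $V(t)$ converges. Then $X/t\to\hV_\infty$ and $Y=o(t)$, while $B^\inc=O(1/t)$ along the curve. By \eqref{null}, $t\dot V_3$ tends to a negative constant. This contradicts the convergence of $V$.
\end{proof}

The decay rates are also sharp, in the following sense.

\begin{Pro}
Consider a solution given by Theorem \ref{ThA}, with $N_x>3$ and $f_0\ne0$.
\begin{enumerate}
\item For every continuous vacuum field $F'$, we have $\liminf_{t\to\infty}t^2\|(F-F')(t)\|_{L^\infty}>0$.
\item If $N_v<5$ and $f_0\ge c'\langle v\rangle^{-N_v}$ for $|x|\le1$, with $c'>0$, then $\limsup_{t\to\infty}t^3\|\rho(t)\|_{L^\infty}=\infty$.
\end{enumerate}
\end{Pro}

\begin{proof}
The flux of $E-E'$ through $\{|x|=2t\}$ equals the enclosed charge, which tends to $\|f_0\|_{L^1}>0$. This proves the first point.

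If $t^3\rho$ were bounded for large $t$, the law of $\hV_\infty$ would have a bounded density on the unit ball. The set $\{V_\infty^0\ge\Gamma\}$ would then have mass $O(\Gamma^{-2})$. By \eqref{K3}, its mass is at least a constant times $\Gamma^{3-N_v}$ for large $\Gamma$. This is a contradiction when $N_v<5$.
\end{proof}

\end{document}
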